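\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exmp}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\aff}{aff}

\title{\bf Algebraic dependence of quadratic polynomials\\ in randomized polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No efficient test for algebraic dependence of polynomials is known in small characteristic. Guo, Saxena and Sinhababu (CCC'18) placed the problem in AM $\cap$ coAM and conjectured that it is in coRP. Following Pandey, Saxena and Sinhababu, they singled out quadratic polynomials over $\F_2$ as the case to solve first. We solve this case. Over every finite field, the transcendence degree of any number of quadratic polynomials can be computed in randomized polynomial time, and their dependence can be tested in coRP. Nothing is assumed about the inseparable degree, which can be $2^n$ for $n$ variables.

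In characteristic two we replace the Jacobian by another $m\times n$ matrix. It is attached to a pair of filtrations that a short greedy procedure finds, and its rank at a generic point equals the transcendence degree. The proof iterates the Gauss map through a tower of purely inseparable field extensions. We also obtain a formula, valid over every field, which shows that the transcendence degree of quadratic polynomials is always explained by linear dependencies on an affine subspace.
\end{abstract}

\noindent{\bf Keywords:} algebraic dependence, transcendence degree, Jacobian, inseparability, quadratic polynomials, finite field, Gauss map, coRP.

\section{Introduction}

Let $\ff=(f_1,\dots,f_m)$ be polynomials in $k[X_1,\dots,X_n]$. They are \emph{algebraically dependent} if $A(f_1,\dots,f_m)=0$ for some nonzero polynomial $A$ over $k$, which is then called an \emph{annihilator}. The size of a largest independent subfamily is the \emph{transcendence degree} $\trdeg\ff$; geometrically, it is the dimension of the image of $\ff$. This invariant underlies extractors for polynomial sources \cite{DGW09} and several identity tests \cite{BMS13}.

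Annihilators can have exponential degree \cite{Kay09}, so an efficient algorithm cannot write them down. In characteristic zero it does not need to: $\trdeg\ff$ is the rank of the Jacobian matrix at a random point. In positive characteristic that rank is only a lower bound. The gap appears already in degree two. Over $\F_2$, both of the systems
\[
(X_2X_3,\ X_1X_3,\ X_1X_2)\qquad\text{and}\qquad (X_1^2,\ X_1+X_2^2,\ \dots,\ X_{n-1}+X_n^2)
\]
are independent and have a singular Jacobian. The cause is that $k(X)$ is inseparable over $k(\ff)$. In the second system the inseparable degree is $2^n$.

\smallskip\noindent{\bf Earlier work.}
The complexity of dependence testing over finite fields was raised by Dvir, Gabizon and Wigderson \cite{DGW09}. Mittmann, Saxena and Scheiblechner \cite{MSS14} put independence in $\mathrm{NP}^{\#\mathrm P}$ by lifting the Jacobian to Witt vectors. Pandey, Saxena and Sinhababu \cite{PSS18} gave a criterion based on truncated Taylor expansions, which takes polynomial time if the inseparable degree is constant. Guo, Saxena and Sinhababu \cite{GSS19} proved the bound AM $\cap$ coAM by counting points in fibres. The other problem of their paper, approximate polynomial satisfiability, has since been moved from PSPACE to the counting hierarchy \cite{BSTW26}, as has Hilbert's Nullstellensatz \cite{AGS26}. These advances do not give an efficient dependence test.

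It is conjectured in \cite{GSS19} that dependence testing over finite fields is in coRP. The conclusion of that paper, citing \cite{PSS18}, asks for a randomized polynomial-time algorithm when the input is $n$ quadratic polynomials over $\F_2$. To our knowledge this question has remained open.

\subsection{Our results}

Throughout, \emph{quadratic} means of degree at most two; the polynomials need not be homogeneous. Our main theorem answers the question.

\begin{theorem}\label{thm-main}
There is a randomized polynomial-time algorithm that, given a finite field $\F_q$ and quadratic polynomials $f_1,\dots,f_m\in\F_q[X_1,\dots,X_n]$, outputs an integer that is never larger than $\trdeg\ff$, and equals $\trdeg \ff$ with probability at least $3/4$. In particular, algebraic dependence of quadratic polynomials over finite fields is in coRP.
\end{theorem}

Removing the randomness would derandomize symbolic determinant identity testing. Indeed, if $A(X)$ is a square matrix of linear forms and $Y$ is a vector of new variables, then the variables $X_i$ and the entries of $A(X)Y$ are independent exactly when $\det A\neq0$.

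The proof also describes all the ways in which quadratic polynomials can be dependent. Let $x=(x_1,\dots,x_n)$ be a \emph{generic point}, that is, a tuple of indeterminates over $k$. Let $\LL$ be the algebraic closure of $k(x)$, and let $\aff$ denote affine span.

\begin{theorem}\label{thm-min}
For quadratic polynomials $\ff$ over any field $k$,
\[
\trdeg\ff\;=\;\min_S\ \bigl(\codim S+\dim\aff\ff(S)\bigr),
\]
where $S$ ranges over the affine subspaces of $\LL^n$ that contain $x$.
\end{theorem}

For instance, consider the $t^2$ products $X_iY_j$ with $i,j\in[t]$, at a generic point $(x,y)$. The plane spanned by $(x,0)$ and $(0,y)$ is mapped onto a line. It gives the correct value $(2t-2)+1$.

We do not prove the conjecture of \cite{GSS19} for general circuits. Section~\ref{sec-concl} discusses degree three.

\subsection{Proof ideas}

\noindent{\bf Proof idea of Theorem \ref{thm-main}.}
Outside characteristic two, a short argument shows that the Jacobian criterion is exact for quadratic polynomials (Lemma~\ref{lem-odd}). The real problem is characteristic two.

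\emph{A new matrix.} Expand $\ff$ around a point. After linear changes of coordinates, give each variable and each polynomial a weight among $1,2,4,\dots$. Suppose that every polynomial has only monomials of at least its own weight, and that those of exactly that weight are variables and squares of variables. The lowest-weight parts are then additive polynomials. Up to powers of Frobenius they form an $m\times n$ matrix, whose rank is a lower bound on $\trdeg\ff$. We call such a choice of weights a \emph{flag}. Giving everything weight $1$ recovers the Jacobian. A flag with $n+1$ different weights can detect a term of order $2^n$ without expanding anything to that order.

\emph{Finding the flag.} Call a flag \emph{anchored} if every kernel vector of its matrix is determined by its coordinates of weight $1$. A kernel vector that violates this condition tells us which weights have to be lowered. Repeating the step produces an anchored flag of the largest possible rank (Lemma~\ref{lem-greedy}).

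\emph{Some anchored flag has full rank.} This is the main part of the proof. The tangent hyperplanes to the image of $\ff$ give linear relations among the $df_i$. In characteristic zero, the set on which these hyperplanes stay constant, a general fibre of the Gauss map, is linear \cite{GH79}. In positive characteristic this is false \cite{Fuk06}. We show that it can be repaired one Frobenius power at a time. Each relation lifts to a smaller field after we add a correction term, and the symmetry of second derivatives controls how the corrections vary (Lemma~\ref{lem-tower}). We then pull this tower back to the domain. Here we use the degree bound: the critical locus of a quadratic polynomial is an affine subspace, and on it the polynomial is the square of an affine form. These subspaces form the required flag.

\smallskip\noindent{\bf Proof idea of Theorem \ref{thm-min}.}
In characteristic two, two consecutive subspaces in the above chain must coincide. A dimension count shows that this subspace attains the minimum. In other characteristics one step is enough.

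\smallskip\noindent{\bf Ideas from elsewhere.}
Removing inseparability by applying Frobenius to some of the coordinates goes back to Lindstr\"om, and is developed in the theory of Frobenius flocks \cite{BDP18}; Lemma~\ref{lem-frob} is an instance. Bounding transcendence degree by initial forms, as in Lemma~\ref{lem-sound}, is standard. The greedy procedure is in the spirit of Wong sequences \cite{IKQS15}, and Theorem~\ref{thm-min} resembles the formula for noncommutative rank in terms of shrunk subspaces \cite{FR04}.

\section{Preliminaries}

Extending the field of constants does not change $\trdeg\ff$, so we assume that $k$ is perfect. We assume $n\ge1$. As above, $x$ is a generic point and $\LL=\overline{k(x)}$. We put
\[
u:=\ff(x),\qquad r:=\trdeg\ff .
\]
At a point $a$ we write
\[
\ff(a+v)=\ff(a)+Jv+Q(v),\qquad B(v,v'):=Q(v+v')-Q(v)-Q(v').
\]
Here $J=J(a)$ is the Jacobian, $Q$ is the homogeneous quadratic part of $\ff$, and $B$ is bilinear. Powers of vectors are taken entrywise, and a dot denotes the standard bilinear product.

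\smallskip\noindent{\bf Perron's bound} (see \cite{Plo05}). Any $n+1$ nonconstant polynomials in $n$ variables have an annihilator whose degree is at most the product of their degrees. Hence, if $g_1,\dots,g_n$ are independent and quadratic, then each $x_i$ has degree at most $2^n$ over $k(g_1(x),\dots,g_n(x))$.

\smallskip\noindent{\bf Differentials.}
Let $k\subseteq K\subseteq k(x)$ be a field. Write $\Der(K)$ for the $\LL$-vector space of $k$-derivations $K\to\LL$. Its dual is $\Omega_K:=\Omega_{K/k}\otimes_K\LL$. We call the elements of $\Omega_{K/k}\subseteq\Omega_K$ \emph{rational forms}. The exterior derivative is defined on rational forms, and commutes with the maps induced by inclusions of fields. We use two standard facts.
\begin{itemize}
\item[(D1)] Every finite set of generators of $K$ over $k$ contains a separating transcendence basis, and the differentials of such a basis form a basis of $\Omega_K$ \cite[Ch.~VIII, \S\S4--5]{Lan02}. In particular $\dim\Omega_K=\trdeg_kK$, and $\rk J(x)\le r$.
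\item[(D2)] In characteristic two, if $K^2\subseteq K'\subseteq K$, then the kernel of $\Omega_{K'}\to\Omega_K$ is spanned by the forms $d(\gamma^2)$ with $\gamma\in K$.
\end{itemize}
To see (D2), write $K=K'(\gamma_1,\dots,\gamma_s)$ with $[K:K']=2^s$. Then $K=K'[T_1,\dots,T_s]/(T_i^2-\gamma_i^2)$. So $\Omega_K$ is the direct sum of $\Omega_{K'}/\langle d(\gamma_i^2)\rangle$ and the span of the $d\gamma_i$.

\smallskip\noindent{\bf Differentiating roots.}
Suppose the characteristic is two. For $\partial\in\Der(K)$ and $c\ge0$, define a derivation of $K^{1/2^c}\subseteq\LL$ by
\[
\partial_c\gamma:=\bigl(\partial(\gamma^{2^c})\bigr)^{1/2^c}.
\]
It vanishes on the subfield of squares $K^{1/2^{c-1}}$, and
\begin{equation}\label{eq-root}
\partial_c(\gamma^2)=(\partial_{c+1}\gamma)^2\qquad\text{for }\gamma\in K^{1/2^{c+1}}.
\end{equation}
We apply $\partial_c$ to vectors entrywise, and to polynomials \emph{coefficientwise}.

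A quadratic polynomial over $\LL$ is a square iff all its partial derivatives are zero. In particular, the squares among the quadratic polynomials form a vector space that contains the constants.

\section{Dependence testing for quadratics: Proof of Theorem \ref{thm-main}}

We first dispose of the characteristics other than two. The proof below uses the midpoint identity known from Wang's theorem on quadratic maps with constant Jacobian determinant \cite{Wan80,BCW82}. For Jacobian rank at most two the statement appears in \cite{dB16}.

\begin{lemma}[Characteristic $\ne2$]\label{lem-odd}
If $\ff$ is quadratic and the characteristic is not two, then $\rk J(x)=r$.
\end{lemma}
\begin{proof}
Extend $r$ independent members of $\ff$ by $n-r$ variables to an independent family $\mathbf g=(g_1,\dots,g_n)$. It suffices to show that the Jacobian $J_{\mathbf g}(x)$ is nonsingular. Otherwise $J_{\mathbf g}(x)\xi=0$ for some nonzero $\xi\in k[x]^n$. For a new indeterminate $t$,
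\[
\mathbf g(x+t\xi)-\mathbf g(x-t\xi)=2t\,J_{\mathbf g}(x)\xi=0 .
\]
Each of the points $x\pm t\xi$ has algebraically independent coordinates, as one sees by setting $t=0$. So both are algebraic over the field $k(\mathbf g(x+t\xi))$, which has transcendence degree $n$. Then $x$ and $t\xi$, and hence $t$, are algebraic over this field. This contradicts $\trdeg_k k(x,t)=n+1$.
\end{proof}

\noindent\emph{In Sections \ref{sec-flags}--\ref{sec-pull} the characteristic is two and $\ff$ is quadratic.}

\subsection{Flags and the algorithm}\label{sec-flags}

Let $\F\supseteq k$ be a perfect field and $a\in\F^n$. Put $V:=\F^n$ and $U:=\F^m$. A \emph{flag of height $h$} at $a$ is a pair of chains of subspaces
\[
0=V_{-1}\subseteq V_0\subseteq\dots\subseteq V_h=V,\qquad 0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_h=U
\]
such that, for $0\le j\le h$,
\begin{equation}\label{eq-flag}
JV_j\subseteq U_j,\qquad B(V_j,V_j)\subseteq U_j,\qquad Q(V_{j-1})\subseteq U_j .
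\end{equation}
Let $\gr V:=\bigoplus_{j=0}^hV_j/V_{j-1}$ and $\gr U:=\bigoplus_{j=0}^hU_j/U_{j-1}$. Define $\Phi:\gr V\to\gr U$ by
\[
\Phi(v_0,\dots,v_h)_j:=Jv_j+Q(v_{j-1})\bmod U_{j-1},\qquad v_{-1}:=0 .
\]
Conditions \eqref{eq-flag} for the index $j-1$ show that this component is well defined and additive.

Let $\gamma\in\F$ act on the $j$-th summand of $\gr V$ and of $\gr U$ as multiplication by $\gamma^{2^j}$. Since $\F$ is perfect, this makes $\gr V$ and $\gr U$ vector spaces of dimensions $n$ and $m$, and $\Phi$ becomes \emph{linear}. We always use this structure. The \emph{rank} of the flag is the rank of $\Phi$. The flag is \emph{anchored} if
\[
\Phi(v)=0\ \text{ and }\ v_0=0\quad\Longrightarrow\quad v=0 .
\]

Here is $\Phi$ in coordinates. Choose bases of $V$ and $U$ adapted to the chains. The \emph{level} of a basis vector, or of the corresponding coordinate, is the first index $j$ at which it appears. Let $Y_s$ be the coordinates on $V$, with levels $j(s)$. A coordinate $\Phi_t$ of $\Phi$ of level $j$ is a linear combination of the $Y_s$ with $j(s)=j$ and the $Y_s^2$ with $j(s)=j-1$. Substituting $Y_s=Z_s^{2^{j(s)}}$ gives
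\begin{equation}\label{eq-matrix}
\Phi_t=\Bigl(\sum_s P_{ts}Z_s\Bigr)^{2^j}.
\end{equation}
The $m\times n$ matrix $P$ represents $\Phi$. It is obtained from $J$ and $Q$ by a change of bases and at most $h$ square roots per entry.

\begin{lemma}[Lower bound]\label{lem-sound}
Every flag, at every point, has rank at most $r$.
\end{lemma}
\begin{proof}
Give $Y_s$ the weight $2^{j(s)}$. Let $G_t(Y)$ be a coordinate of $\ff(a+v)-\ff(a)$, of level $j$. By \eqref{eq-flag}, a variable $Y_s$ occurs linearly in $G_t$ only if $j(s)\ge j$. A square $Y_s^2$ occurs only if $j(s)\ge j-1$. A product of two distinct variables occurs only if one of them has level at least $j$, and then its weight exceeds $2^j$. Hence $G_t$ is $\Phi_t$ plus terms of weight more than $2^j$.

Choose $\rk P$ independent rows of $P$. By \eqref{eq-matrix}, the corresponding $\Phi_t$ are algebraically independent. If the corresponding $G_t$ had an annihilator, its part of lowest weight would annihilate the $\Phi_t$; here the variable standing for $G_t$ gets the weight of $\Phi_t$. So these $G_t$ are independent. Up to an affine change of variables they are affine combinations of the $f_i$. Thus $\rk P\le r$.
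\end{proof}

\noindent{\bf The algorithm.} The input is $\ff$, a point $a$, and a height $h$.
\begin{enumerate}
\item Set $V_0=\dots=V_{h-1}:=0$, $V_h:=V$ and $U_h:=U$.
\item For $0\le j<h$, let $U_j$ be the span of $JV_j$, $B(V_j,V_j)$ and $Q(V_{j-1})$. This defines a flag.
\item If the flag is anchored, output its rank.
\item Otherwise take a nonzero $v\in\ker\Phi$ with $v_0=0$, and representatives $v_j\in V_j$. Simultaneously for $1\le j\le h$, replace $V_{j-1}$ by $V_{j-1}+\langle v_j\rangle$. Return to Step 2.
\end{enumerate}

\begin{lemma}[Greedy is optimal]\label{lem-greedy}
The algorithm uses $\mathrm{poly}(n,m,h)$ field operations, square roots and zero tests. Its output is the largest rank of an anchored flag of height $h$ at $a$.
\end{lemma}
\begin{proof}
Step 4 keeps the $V_j$ nested and increases $\sum_{j<h}\dim V_j$. So it is executed at most $nh$ times. In Step 2 it is enough to evaluate $J$, $B$ and $Q$ on basis vectors. The other steps are linear algebra on $P$.

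Let $\calG$ be any anchored flag of height $h$. We claim that the current flag $\calF$ is always contained in $\calG$, term by term. By Step 2 it suffices to check this for the spaces $V_j$, and for these it holds initially. Suppose $\calF\subseteq\calG$. The inclusions induce linear maps from the graded spaces of $\calF$ to those of $\calG$. These maps commute with $\Phi$ and are injective on the summand of index $0$. So the vector $v$ of Step 4 maps to a kernel vector of $\calG$ whose component of index $0$ vanishes. As $\calG$ is anchored, this image is zero. That is, $v_j\in V_{j-1}^{\calG}$ for all $j$, and the claim follows.

The final flag $\calF$ is anchored, so its kernel vectors are determined by $v_0$. Hence $\ker\Phi^{\calF}\to\ker\Phi^{\calG}$ is injective, and $\rk\calF\ge\rk\calG$.
\end{proof}

\begin{exmp}
Let $\ff=(X_2X_3,X_1X_3,X_1X_2)$, $a=x$ and $h=1$. The kernel of $J$ is spanned by $x$, and its image is $x^\perp$. After one round, $V_0=\langle x\rangle$ and $U_0=0$. Since $x\cdot Q(x)=x_1x_2x_3\neq0$, the vector $Q(x)$ lies outside the image of $J$. The output is $3$.
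\end{exmp}

The next two subsections prove the following replacement for the Jacobian criterion.

\begin{theorem}[Flag criterion]\label{thm-crit}
For every $h\ge n$ there is an anchored flag of height $h$ and rank $r$ at the generic point $x$, over the field $\LL$.
\end{theorem}

\subsection{A tower of Gauss maps}\label{sec-tower}

Fix $h\ge n$, and put
\[
y:=x^{2^h},\qquad z:=(u,y)\in\LL^N,\qquad N:=m+n,\qquad K_0:=k(z).
\]
For $e\in\LL^N$, let $\tilde e\in\LL^m$ be the vector of its first $m$ entries. We call its last $n$ entries its \emph{$y$-part}. Consider the space of relations
\[
R:=\{e\in\LL^N:\ e\cdot dz=0\text{ in }\Omega_{K_0}\}.
\]

\begin{lemma}[Relations]\label{lem-frob}
We have $\dim R=m$. The $y$-parts of the vectors in $R$ span a space of dimension $r$. The vectors $\tilde e$, for $e\in R$, span a space of dimension at least $m-r$.
\end{lemma}
\begin{proof}
The $N$ forms $dz_j$ span $\Omega_{K_0}$, which has dimension $n$. So $\dim R=m$.

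By (D1), we may assume that $u_1,\dots,u_r$ is a separating transcendence basis of $k(u)$. Complete it by some of the $x_i$ to a transcendence basis $t$ of $k(x)$. By Perron's bound each $x_i$ has degree at most $2^n$ over $k(t)$, so $x_i^{2^h}$ is separable over $k(t)$. Hence $t$ is a separating transcendence basis of $K_0(t)$. It follows that $du_1,\dots,du_r$ are independent in $\Omega_{K_0(t)}$, and therefore in $\Omega_{K_0}$. They span the other $du_j$, as this already holds in $\Omega_{k(u)}$. So the vectors of $R$ with zero $y$-part form a space of dimension $m-r$. Both remaining claims follow.
\end{proof}

We need to differentiate $(e\cdot z)^{2^c}$ while holding $e$ fixed, in a field that may not contain $z^{2^c}$. Call $e\in\LL^N$ \emph{$c$-rational over $K$} if its entries, and also $e\cdot z$, lie in $K^{1/2^c}$. For such $e$ define
\[
\theta_c(e):=d\bigl((e\cdot z)^{2^c}\bigr)+\sum_{j=1}^N z_j^{2^c}\,d\bigl(e_j^{2^c}\bigr)\ \in\Omega_K .
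\]
This map is additive. By the Leibniz rule, $\theta_c(\gamma e)=\gamma^{2^c}\theta_c(e)$ for $\gamma\in K^{1/2^c}$. Vectors over a subfield that are linearly independent remain so over $\LL$. So $\theta_c$ extends uniquely to the $\LL$-span of the $c$-rational vectors, with the same rule for all $\gamma\in\LL$. It is compatible with enlarging $K$, so we omit $K$ from the notation. Directly from the definition:
\begin{itemize}
\item[($\theta$1)] $\theta_c$ vanishes on the span of the $(c-1)$-rational vectors.
\item[($\theta$2)] If $z^{2^c}\in K^N$, then $\theta_c$ is defined on all of $\LL^N$, and $\theta_c(e)=e^{2^c}\cdot d(z^{2^c})$.
\end{itemize}

\begin{lemma}[Tower]\label{lem-tower}
There are fields
\[
k=F_{-1}\subseteq A_0\subseteq F_0\subseteq A_1\subseteq F_1\subseteq\dots\subseteq K_0,
\]
subspaces $0=E_{-1}\subseteq E_0\subseteq E_1\subseteq\dots\subseteq\LL^N$, and vectors $\mu_{\nu,c}\in\LL^N$ for $\nu\in[m]$ and $c\ge0$, with the following properties. Put $K_i:=F_{i-1}(z^{2^i})$.
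\begin{itemize}
\item[\rm(T1)] The $\mu_{\nu,0}$ form a basis of $R$. The entries of $\mu_{\nu,c}$ lie in $A_c^{1/2^c}$.
\item[\rm(T2)] $E_c$ is spanned by $E_{c-1}$, by $0\oplus\LL^n$, by the $\mu_{\nu,c}$, and by the $\partial_c\mu_{\nu,c}$ for $\partial\in\Der(A_c)$. Its reduced row echelon basis is $c$-rational over $F_c$.
\item[\rm(T3)] For $i\ge0$, the space $\Omega_{K_i}$ is spanned by $\theta_i(\LL^N)$ and the $\theta_c(E_c)$ with $c<i$.
\item[\rm(T4)] For $i\ge0$ and every $\nu$, we have $\sum_{c=0}^i\theta_c(\mu_{\nu,c})=0$ in $\Omega_{K_i}$.
\end{itemize}
\end{lemma}
\begin{proof}
The \emph{pivots} of a subspace are the pivot positions of its reduced row echelon basis. A vector of the subspace is determined by its entries at the pivots. Let $(\mu_{\nu,0})_\nu$ be the reduced row echelon basis of $R$; its entries lie in $K_0$. By ($\theta$2), properties (T3) and (T4) hold for $i=0$. For $c\ge1$ we will arrange that $\mu_{\nu,c}$ is zero at the pivots of $E_{c-1}$.

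Suppose that $A_c,F_c,E_c$ have been constructed for $c<i$, that the $\mu_{\nu,i}$ have been constructed with entries in $K_i^{1/2^i}$, and that (T3) and (T4) hold for $i$.

\smallskip\emph{Step 1: the next fields.}
Let $A_i$ be generated over $F_{i-1}$ by the entries of all the $\mu_{\nu,i}^{2^i}$. Define $E_i$ as in (T2). The space $\Der(A_i)$ has a basis of $A_i$-valued derivations. So $E_i$ is spanned by vectors over $A_i^{1/2^i}$, and its echelon basis has entries in that field. Let $F_i$ be generated over $A_i$ by the elements $(e\cdot z)^{2^i}$, for $e$ in this basis. Now (T1) and (T2) hold for $c=i$, and $F_i\subseteq K_i$. Consequently
\[
K_i^2\subseteq K_{i+1}\subseteq K_i .
\]

\emph{Step 2: the exterior derivative of $\theta_c(\mu_{\nu,c})$.}
Fix $\nu$ and $c\le i$. Write $\mu=\mu_{\nu,c}$, let a bar denote the $2^c$-th power, and work over $F_c$. Let $(e_s)$ be the echelon basis of $E_c$. Then $\mu=\sum_s\beta_se_s$, where the $\beta_s$ are the entries of $\mu$ at the pivots. For $\partial\in\Der(F_c)$ the vector $\partial_c\mu$ lies in $E_c$, so it equals $\sum_s(\partial_c\beta_s)e_s$. Comparing with the Leibniz rule gives the vector identity
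\begin{equation}\label{eq-osc}
\sum_s\bar\beta_s\,d\bar e_s=0 .
\end{equation}
Therefore
\[
\theta_c(\mu)=\sum_s\bar\beta_s\,\theta_c(e_s)=\sum_s\bar\beta_s\,d(\bar e_s\cdot\bar z).
\]
In particular, $\theta_c(\mu)$ is a \emph{rational} form. Its exterior derivative is $\sum_sd\bar\beta_s\wedge d(\bar e_s\cdot\bar z)$. The exterior derivative of \eqref{eq-osc} is $\sum_sd\bar\beta_s\wedge d\bar e_s=0$. Taking the dot product of the latter with $\bar z$ and adding, we get
\begin{equation}\label{eq-struct}
d\,\theta_c(\mu)=\sum_sd\bar\beta_s\wedge\theta_c(e_s).
\end{equation}

\emph{Step 3: if $\partial\in\Der(K_i)$ is annihilated by $\theta_c(E_c)$ for all $c\le i$, then $\partial$ vanishes on $F_i$.}
Consider the map
\[
\Theta:\ \bigoplus_{c<i}E_c/E_{c-1}\ \oplus\ \LL^N/E_{i-1}\longrightarrow\Omega_{K_i}
\]
that is given by $\theta_c$ on the summand of index $c$. It is well defined by ($\theta$1). It is linear if $\gamma\in\LL$ acts on that summand as $\gamma^{1/2^c}$. By (T3) it is onto, so its kernel has dimension $N-n=m$. By (T4) the kernel contains the $m$ tuples $(\mu_{\nu,c})_{c\le i}$, whose components of index $0$ form a basis of $R$. Hence projection to the component of index $0$ is an isomorphism $\ker\Theta\to R$.

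By Step 2, (T4) is an identity between rational forms. Take its exterior derivative, use \eqref{eq-struct}, and contract with $\partial$. Since $\theta_c(e_s)(\partial)=0$, the term of index $c$ becomes $\sum_s\partial(\bar\beta_s)\theta_c(e_s)=\theta_c(\partial_c\mu_{\nu,c})$. Thus
\[
(\partial_c\mu_{\nu,c})_{c\le i}\in\ker\Theta .
\]
The component $\partial_0\mu_{\nu,0}$ therefore lies in $R$. It is zero at the pivots of $R$, where $\mu_{\nu,0}$ has constant entries. So it is zero, and then the whole tuple is zero. This means that $\partial_c\mu_{\nu,c}\in E_{c-1}$ for all $c\le i$. As this vector is zero at the pivots of $E_{c-1}$, we get $\partial_c\mu_{\nu,c}=0$.

Now induct on $c\le i$. If $\partial$ vanishes on $F_{c-1}$, then by what we just proved it vanishes on $A_c$, and so on the entries of the $\bar e_s$. The equation $\theta_c(e_s)(\partial)=0$ then reads $\partial(\bar e_s\cdot\bar z)=0$. Hence $\partial$ vanishes on $F_c$.

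\smallskip\emph{Step 4: passing to $i+1$.}
We have $K_i^2=F_{i-1}^2(z^{2^{i+1}})$, and the elements of $F_{i-1}^2$ are squares in $K_{i+1}$. So, by (D2) and ($\theta$2), the kernel of $\Omega_{K_{i+1}}\to\Omega_{K_i}$ is $\theta_{i+1}(\LL^N)$.

Let $\gamma\in F_i$. By Step 3 and duality, $d\gamma$ lies in $\sum_{c\le i}\theta_c(E_c)$ inside $\Omega_{K_i}$. Hence the same holds inside $\Omega_{K_{i+1}}$ modulo $\theta_{i+1}(\LL^N)$. Since $K_{i+1}=F_i(z^{2^{i+1}})$, this proves (T3) for $i+1$.

Finally, $\sum_{c\le i}\theta_c(\mu_{\nu,c})$ is a rational form of $K_{i+1}$, and by (T4) it lies in the kernel above. So it is a $K_{i+1}$-linear combination of the $d(z_j^{2^{i+1}})$. By ($\theta$2) it equals $\theta_{i+1}(\mu_{\nu,i+1})$ for some vector $\mu_{\nu,i+1}$ over $K_{i+1}^{1/2^{i+1}}$. Subtract multiples of the echelon basis of $E_i$ to make this vector zero at the pivots of $E_i$. Its entries stay in the same field, and by ($\theta$1) the form does not change. This proves (T4) for $i+1$.
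\end{proof}

\subsection{From the tower to a flag}\label{sec-pull}

By (T2), $E_c=\tilde E_c\oplus\LL^n$ for $c\geq0$, where $\tilde E_c\subseteq\LL^m$. Put $\tilde E_{-1}:=0$. The echelon basis of $E_c$ consists of the last $n$ unit vectors and of vectors with zero $y$-part. In particular $y\in F_0^n$. For $b\in\LL^n$ we have
\begin{equation}\label{eq-ypart}
\theta_0(0,b)=b\cdot dy,\qquad \theta_c(0,b)=0\quad(c\ge1).
\end{equation}
To $e\in\LL^N$ we attach the quadratic polynomial
\[
g_e(X):=\tilde e\cdot(\ff(X)-u),
\]
which vanishes at $x$. Suppose that $e$ has zero $y$-part and is $c$-rational over $K$. Then $g_e$ has coefficients in $K^{1/2^c}$, and the definition of $\theta_c$ says that
\begin{equation}\label{eq-thetag}
\theta_c(e)(\partial)=\bigl((\partial_cg_e)(x)\bigr)^{2^c}\qquad\text{for }\partial\in\Der(K).
\end{equation}

We will construct affine subspaces $\LL^n=S_{-1}\supseteq S_0\supseteq\dots\supseteq S_{h-1}\ni x$ with the following property.
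\begin{itemize}
\item[(S)] $S_c$ is defined over $A_c^{1/2^c}$. The restriction of $g_e$ to $S_c$ is a square for $e\in E_c$, and is zero for $e\in E_{c-1}$.
\end{itemize}
Suppose that $S_0,\dots,S_{i-1}$ have been constructed, where $0\le i\le h$. Define
\[
V_j:=S_{i-1-j}-x,\qquad U_j:=\tilde E_{i-1-j}^{\perp}\qquad(0\le j\le i).
\]
Note that $g_e(x+v)=\tilde e\cdot Jv+\tilde e\cdot Q(v)$. If this is a square on a subspace, then $\tilde e\cdot J$ and $\tilde e\cdot B$ vanish there. So (S) implies \eqref{eq-flag}, and we have a flag $\calF_i$ of height $i$ at $x$. The next lemma identifies its map $\Phi$ by a chain rule. Write $b_\nu$ for the $y$-part of $\mu_{\nu,0}$.

\begin{lemma}[Chain rule]\label{lem-chain}
The flag $\calF_i$ is anchored. For all $v\in\gr V$ and $\nu\in[m]$,
\begin{equation}\label{eq-rel}
\sum_{c=0}^i\bigl(\tilde\mu_{\nu,c}\cdot\Phi(v)_{i-c}\bigr)^{2^c}=
\begin{cases}0&\text{if }i<h,\\ b_\nu\cdot v_0^{2^h}&\text{if }i=h.\end{cases}
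\end{equation}
\end{lemma}
\begin{proof}
Let $M:=F_{i-1}(x^{2^i})$. It contains $K_i$ and $y$, and has transcendence degree $n$. Put $M_c:=M^{1/2^c}$. In this proof only, put $S_i:=\{x\}$ and $E_i:=\LL^N$. Then $S_c$ is defined over $M_c$ for $0\le c\le i$. For an affine form $w$, write $w^\circ$ for its linear part.

Let $\partial\in\Der(M)$ and $0\le c\le i$, and put $j:=i-c$. Consider the affine forms $w$ over $M_c$ that vanish on $S_c$. As $w(x)=0$, the map $w\mapsto(\partial_cw)(x)$ is $M_c$-linear. So there is a vector $v_j$, unique modulo $S_c-x=V_{j-1}$, such that
\begin{equation}\label{eq-alpha}
w^\circ(v_j)=(\partial_cw)(x)\qquad\text{for all such }w .
\end{equation}
The space $S_{c-1}$ is cut out by forms over $M_{c-1}$, and $\partial_c$ kills these. So $v_j\in V_j$. We obtain a map
\[
\alpha:\Der(M)\to\gr V,\qquad\partial\mapsto v=(v_0,\dots,v_i).
\]
Taking $w=X_s-x_s$ shows that $v_0=\partial_ix$. The map $\alpha$ is additive, and multiplying $\partial$ by $\gamma$ multiplies $v$ by the scalar $\gamma^{1/2^i}$ in the vector space $\gr V$.

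We claim that, for $e\in E_c$ with zero $y$-part,
\begin{equation}\label{eq-chain}
\theta_c(e)(\partial)=\bigl(\tilde e\cdot\Phi(v)_{j}\bigr)^{2^c}.
\end{equation}
Both sides are semilinear in $e$, so we may assume that $e$ is $c$-rational over $M$. Choose affine coordinates over $M_c$ in which $S_c$ is a coordinate subspace. By (S) we can write
\[
g_e=\sum_tp_tw_t+\ell^2 .
\]
Here $p_t$ and $w_t$ are affine forms over $M_c$, each $w_t$ vanishes on $S_c$, and $\ell$ is an affine form over $M_{c+1}$. If $c=i$ we take $\ell=0$. If $c<i$, then $\ell$ vanishes on $S_{c+1}$, because $g_e$ and the $w_t$ do. By \eqref{eq-root} and \eqref{eq-alpha},
\[
(\partial_cg_e)(x)=\sum_tp_t(x)\,w_t^\circ(v_j)+\ell^\circ(v_{j-1})^2 .
\]
The sum is the derivative of $g_e$ at $x$ in the direction $v_j$, namely $\tilde e\cdot Jv_j$. The last term is $\tilde e\cdot Q(v_{j-1})$, since the $w_t^\circ$ vanish on $V_{j-1}$. Together with \eqref{eq-thetag}, this proves \eqref{eq-chain}.

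Suppose that $v=\alpha(\partial)$ satisfies $v_0=0$ and $\Phi(v)=0$. The first condition says that $\partial$ kills $x^{2^i}$, and hence $y$. By \eqref{eq-ypart} and \eqref{eq-chain}, all the forms listed in (T3) annihilate $\partial$. So $\partial$ vanishes on $K_i\supseteq F_{i-1}$, and thus $\partial=0$.

In particular $\alpha$ is injective. Both spaces have dimension $n$, so $\alpha$ is bijective. The previous paragraph now shows that $\calF_i$ is anchored. To get \eqref{eq-rel}, evaluate (T4) at $\partial=\alpha^{-1}(v)$, using \eqref{eq-ypart} and \eqref{eq-chain}. The left side of \eqref{eq-rel} comes out as $b_\nu\cdot\partial y$. If $i<h$, the entries of $y$ are squares in $M$, so $\partial y=0$. If $i=h$, then $\partial y=v_0^{2^h}$.
\end{proof}

\begin{lemma}[Critical loci]\label{lem-loci}
Affine subspaces $S_0\supseteq\dots\supseteq S_{h-1}\ni x$ satisfying {\rm(S)} exist.
\end{lemma}
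\begin{proof}
For each $S_c$ we also fix a bijective affine parametrization $\pi_c$ over $A_c^{1/2^c}$. For $e\in E_c$, property (S) then determines a homogeneous linear form $\ell_c[e]$ by
\[
g_e\circ\pi_c=\ell_c[e]^2+\text{const}.
\]
The form $\ell_c[\mu_{\nu,c}]$ has coefficients in $A_c^{1/2^{c+1}}$. Along with (S), we prove by induction that
\begin{equation}\label{eq-comm}
\partial_{c+1}\,\ell_c[\mu_{\nu,c}]=\ell_c[\partial_c\mu_{\nu,c}]\qquad\text{for }\partial\in\Der(A_c).
\end{equation}
To start, let $A_{-1}:=k$, let $\pi_{-1}$ be the identity, and let $\mu_{\nu,-1}:=0$.

Let $0\le i<h$, and suppose that the construction has been made for all $c<i$. Use the coordinates on $S_{i-1}$ given by $\pi_{i-1}$, and put
\[
\ell_\nu:=\ell_{i-1}[\mu_{\nu,i-1}],\qquad \psi_\nu:=\tilde\mu_{\nu,i}\cdot(\ff\circ\pi_{i-1})+\ell_\nu .
\]
The polynomial $\psi_\nu$ is quadratic and has coefficients in $A_i^{1/2^i}$.

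First, $x$ is a critical point of $\psi_\nu$. To see this, take $\xi\in S_{i-1}-x$ and apply \eqref{eq-rel} for $\calF_i$ to $v=(\xi,0,\dots,0)$. Only the terms $c=i$ and $c=i-1$ can be nonzero. They give
\[
(\tilde\mu_{\nu,i}\cdot J\xi)^2=\tilde\mu_{\nu,i-1}\cdot Q(\xi)=\ell_\nu(\xi)^2 .
\]
So the derivative of $\psi_\nu$ at $x$ in the direction $\xi$ is zero.

Define $S_i$ as the set of points of $S_{i-1}$ at which all the $g_e$ with $e\in E_{i-1}$ vanish, and all partial derivatives of all the $\psi_\nu$ vanish. It contains $x$. The partial derivatives are affine forms over $A_i^{1/2^i}$. For $e$ in the echelon basis of $E_{i-1}$, the polynomial $g_e\circ\pi_{i-1}$ has coefficients in $F_{i-1}^{1/2^{i-1}}$. It is therefore the square of an affine form over $F_{i-1}^{1/2^i}\subseteq A_i^{1/2^i}$. Hence $S_i$ is an affine subspace defined over $A_i^{1/2^i}$. By construction, every form $\ell_{i-1}[e]$ with $e\in E_{i-1}$ is constant on $S_i$.

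Choose $\pi_i=\pi_{i-1}\circ\tau$, where $\tau$ is an affine map over $A_i^{1/2^i}$. The gradient of $\psi_\nu$ vanishes along $\tau$, so
\begin{equation}\label{eq-square}
\psi_\nu\circ\tau=\lambda_\nu^2+\text{const}
\end{equation}
for a homogeneous linear form $\lambda_\nu$. As $\ell_\nu\circ\tau$ is constant, $g_{\mu_{\nu,i}}$ is a square on $S_i$, and $\ell_i[\mu_{\nu,i}]=\lambda_\nu$.

Now let $\partial\in\Der(A_i)$, and apply $\partial_i$ to the coefficients in \eqref{eq-square}. The term $(\nabla\psi_\nu\circ\tau)\cdot\partial_i\tau$ vanishes. So, by \eqref{eq-root},
\[
(\partial_i\psi_\nu)\circ\tau=(\partial_{i+1}\lambda_\nu)^2+\text{const}.
\]
The coefficients of $\ff\circ\pi_{i-1}$ lie in $A_i^{1/2^{i-1}}$, so $\partial_i$ kills them. Hence
\[
\partial_i\psi_\nu=(\partial_i\tilde\mu_{\nu,i})\cdot(\ff\circ\pi_{i-1})+\partial_i\ell_\nu .
\]
By \eqref{eq-comm} for $c=i-1$ and by (T2), $\partial_i\ell_\nu=\ell_{i-1}[e]$ for some $e\in E_{i-1}$. So this term is constant on $S_i$. We conclude that
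\[
g_{\partial_i\mu_{\nu,i}}\circ\pi_i=(\partial_{i+1}\lambda_\nu)^2+\text{const}.
\]
This is \eqref{eq-comm} for $c=i$. We have also shown that $g_e$ is a square on $S_i$ for every generator $e$ of $E_i$ listed in (T2). This proves (S) for $c=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
By Lemmas \ref{lem-loci} and \ref{lem-chain}, the flag $\calF_h$ exists and is anchored. So $v\mapsto v_0$ is injective on $\ker\Phi$. By \eqref{eq-rel}, each $v\in\ker\Phi$ satisfies $b_\nu^{1/2^h}\cdot v_0=0$ for all $\nu$. By Lemma~\ref{lem-frob}, these linear equations have rank $r$. Hence $\dim\ker\Phi\le n-r$, that is, $\rk\Phi\ge r$. Lemma~\ref{lem-sound} gives equality.
\end{proof}

\subsection{A random point suffices}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $k=\F_q$. If $q$ is odd, output $\rk J(a)$ for a random point $a$ over an extension with at least $4n$ elements. This is at most $r$. By Lemma~\ref{lem-odd} and the Schwartz--Zippel lemma \cite{Sch80}, it equals $r$ with probability at least $3/4$.

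Let $q$ be even. Fix a deterministic implementation of the algorithm of Section~\ref{sec-flags}, with $h=n$, that branches only on zero tests. Let $T=\mathrm{poly}(n,m)$, with $T\ge n$, bound its number of operations. Construct an extension $\F$ of $k$ of polynomial degree with $|\F|\ge2^{3T+4}$; in characteristic two this takes deterministic polynomial time \cite{Sho90}. Run the algorithm at a uniformly random $a\in\F^n$. Square roots in $\F$ are computed by repeated squaring, so the running time is polynomial. By Lemma~\ref{lem-sound}, the output is at most $r$.

Compare this run with the run at the generic point $x$. By Theorem~\ref{thm-crit} and Lemmas \ref{lem-sound} and \ref{lem-greedy}, the generic run outputs $r$. Put $t:=x^{1/2^T}$. By induction on $s$, a value computed within $s$ operations lies in $k(t^{2^{T-s}})$. Written in lowest terms in $t$, its numerator and denominator have degree at most $2^{T+s}$. Indeed, an arithmetic operation at most doubles this bound, and a square root does not increase it.

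Let $\Delta\in k[t]$ be the product of the numerators and denominators of all nonzero values in the generic run, including the $x_i$. Then $\Delta\ne0$ and
\[
\deg\Delta\le2(T+n)4^T\le2^{3T+2}.
\]
Let $b\in\F^n$ satisfy $\Delta(b)\ne0$. Evaluation at $b$ is a ring homomorphism on $k[t,1/\Delta]$. It respects each operation of the run and keeps each nonzero value nonzero. So the run at $a=b^{2^T}$ follows the same branches, and outputs $r$. The map $b\mapsto b^{2^T}$ permutes $\F^n$. By \cite{Sch80}, the failure probability is at most $\deg\Delta/|\F|\le1/4$.

Finally, declare $\ff$ independent iff the output is $m$. A dependent input is never declared independent, so dependence is in coRP.
\end{proof}

\noindent{\em Remark--} In characteristic two, the theorem extends to polynomials of exponential degree given in the form $\sum_jg_j^{2^j}$, with all the quadratic polynomials $g_0,g_1,\dots$ listed. Replace a member $g+G^2$ of the family by the two polynomials $W+G$ and $g+W^2$, where $W$ is a new variable. These generate the same field as $W+G$ and $g+G^2$. So the transcendence degree goes up by exactly one. Repeating this step leaves a quadratic family of polynomial size.

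\section{A formula for the transcendence degree: Proof of Theorem \ref{thm-min}}

\begin{lemma}[Upper bound]\label{lem-upper}
Every affine subspace $S\ni x$ satisfies $r\le\codim S+\dim\aff\ff(S)$.
\end{lemma}
\begin{proof}
Let $s:=\dim\aff\ff(S)$. The set $S\cap\ff^{-1}(u)$ contains $x$ and is cut out in $S$ by $s$ equations. So its dimension is at least $\dim S-s$. On the other hand, a point $x'$ with $\ff(x')=u$, over any extension field, has transcendence degree at most $n-r$ over $k(u)$. Thus $\dim\ff^{-1}(u)\le n-r$, and $\dim S-s\le n-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-min}]
By Lemma~\ref{lem-upper}, it suffices to find one $S$ with $\codim S+\dim\aff\ff(S)\le r$.

\smallskip\emph{Characteristic two.}
Apply Lemma~\ref{lem-loci} with $h=n+2$. Two consecutive members of $S_0\supseteq\dots\supseteq S_{n+1}$ coincide, say $S:=S_{i-1}=S_i$ with $1\le i<h$. Consider the flag $\calF_i$. It has $V_0=S-x$ and $U_0=\tilde E_{i-1}^\perp$. Property (S) for $S_i$ gives $\ff(S)\subseteq u+U_0$.

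As $\calF_i$ is anchored, $\Phi$ maps $\{v:v_0=0\}$ injectively into $\{w\in\gr U:w_0=0\}$. These spaces have dimensions $\codim S$ and $m-\dim U_0$. By \eqref{eq-rel}, the image satisfies the equations
\[
\sum_{c=0}^i(\tilde\mu_{\nu,c}\cdot w_{i-c})^{2^c}=0\qquad(\nu\in[m]),
\]
which become linear on $\gr U$ after taking $2^i$-th roots. On the summand $U_i/U_{i-1}=\LL^m/\tilde E_0^\perp$ they read $\tilde\mu_{\nu,0}\cdot w_i=0$. By Lemma~\ref{lem-frob}, they have rank at least $m-r$ there. Therefore
\[
\codim S\le(m-\dim U_0)-(m-r)=r-\dim U_0 .
\]

\emph{Other characteristics.}
Work over $k(x)$, with $J=J(x)$. Let $\Lambda$ be the left kernel of $J$. By Lemma~\ref{lem-odd}, $\dim\Lambda=m-r$. Put
\[
C:=\{v:\ \lambda\cdot B(v,v')=0\text{ for all }\lambda\in\Lambda\text{ and all }v'\}.
\]
Let $E$ be the span of $\Lambda$ and of all $\partial\lambda/\partial x_j$ with $\lambda\in\Lambda$. Differentiating $\lambda J=0$ gives
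\[
(\partial\lambda/\partial x_j)\,J=-\lambda\cdot B(\epsilon_j,\,\cdot\,),
\]
where $\epsilon_j$ is the $j$-th unit vector. So the map $e\mapsto eJ$ sends $E$ onto $C^\perp$, with kernel $\Lambda$. Hence $\dim E=m-r+\codim C$.

For $v\in C$ and $\lambda\in\Lambda$ we have $\lambda\cdot Q(v)=\frac12\lambda\cdot B(v,v)=0$. Differentiate this identity and use $\lambda\cdot B(v,\partial v/\partial x_j)=0$. We get $(\partial\lambda/\partial x_j)\cdot Q(v)=0$. Thus $E$ annihilates both $JC$ and $Q(C)$, and this persists over $\LL$. So $S:=x+C\otimes\LL$ satisfies $\ff(S)\subseteq u+E^\perp$, and
\[
\codim S+\dim\aff\ff(S)\le\codim C+m-\dim E=r.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec-concl}

For quadratic polynomials, exponentially large inseparable degree is no obstacle to dependence testing. One linear-algebra computation at a random point finds the transcendence degree, as in characteristic zero.

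The conjecture of \cite{GSS19} remains open in degree three. That case is already very general: the degree-three encodings of Ishai and Kushilevitz \cite{IK02} reduce dependence testing for algebraic branching programs to it. The proof of Lemma~\ref{lem-tower} does not use the degree of $\ff$. What is missing is a substitute for Lemma~\ref{lem-loci}, because the critical locus of a cubic polynomial need not be an affine subspace. Is there a class of subvarieties, with short descriptions, that can take the place of the $S_c$?

\end{document}
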